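\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\Ret}{\mathcal{R}_{\textnormal{\'et}}}
\renewcommand{\SS}{\operatorname{SS}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
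\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{1-forms, Small Albanese Fibres, and Kotschick's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{primary 32Q55, 14F45, 14K12; secondary 14E30, 14J35, 32S60}
\keywords{Holomorphic one-form, fibration over the circle, Albanese morphism, singular support, fourfold}

\begin{abstract}
Kotschick conjectured that a smooth complex projective variety which fibres over the circle carries a holomorphic 1-form without zeros. This is known to be true up to dimension three and false in dimension five. We prove it in every dimension when the fibres of the Albanese morphism have dimension at most one. We also prove it for $n$-folds whose Albanese variety has no simple factor of dimension less than $n-2$. In particular, it holds for every fourfold which does not map onto an elliptic curve.

For all these varieties we show that every 1-form with a zero is detected by the cohomology of a finite \'etale cover, as asked by Dutta, Hao and Liu.
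\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We study when the zeros of holomorphic 1-forms on a smooth projective variety $X$ are determined by its topology. The starting point is the following conjecture of Kotschick \cite[Question 15]{Kot22}, in the stronger form proposed by Schreieder \cite{Sch21}.

\begin{conjecture}\label{conj}
The following are equivalent.
\begin{enumerate}
\item Some holomorphic 1-form on $X$ has no zeros.
\item The underlying $C^\infty$-manifold of $X$ is a fibre bundle over the circle.
\item For some $\omega\in H^0(X,\Omega^1_X)$, the complex $(H^\bullet(X',\C),\wedge\tau^*\omega)$ is exact for every finite \'etale cover $\tau\colon X'\to X$.
\end{enumerate}
\end{conjecture}

One always has $(1)\Rightarrow(2)\Rightarrow(3)$ \cite{Sch21}. The conjecture was proved for surfaces by Schreieder \cite{Sch21} and for threefolds by Hao and Schreieder \cite{HS21}. Recently Corr\^ea, Koll\'ar, Schreieder and Wang showed that both converse implications fail for fivefolds \cite{CKSW26a,CKSW26b}. In their examples the Albanese variety is an elliptic curve. This leaves two problems: the case of fourfolds, and that of finding geometric conditions under which the conjecture holds in all dimensions. To state our result on both, we need the following sets.

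\begin{definition}
Let $W(X)\subseteq H^0(X,\Omega^1_X)$ be the set of 1-forms with a zero. Let $\sR(X)$ be the set of 1-forms $\omega$ for which $(H^\bullet(X,\C),\wedge\omega)$ is not exact, and put
\[\Ret(X)\coloneqq\{\omega\mid \tau^*\omega\in\sR(X')\text{ for some finite \'etale cover }\tau\colon X'\to X\}.\]
\end{definition}

By Green and Lazarsfeld \cite{GL87}, $\Ret(X)\subseteq W(X)$.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $n$ with Albanese morphism $a\colon X\to A_X$. Assume one of the following.
\begin{enumerate}
\item[(a)] Every fibre of $a$ has dimension at most one.
\item[(b)] Every nonzero Abelian subvariety of $A_X$ has dimension at least $n-2$.
\end{enumerate}
Then $W(X)=\Ret(X)$.
\end{theorem}

Dutta, Hao and Liu described $\Ret(X)$ in terms of singular supports. They asked whether these recover $W(X)$, and whether $W(X)$ is linear \cite[Remark 1.9, Question 1.10]{DHL24}. Write $\pi\colon T^*A\to H^0(A,\Omega^1_A)$ for the projection of the cotangent bundle of an Abelian variety $A$.

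\begin{corollary}\label{cor:conj}
Let $X$ be as in Theorem \ref{thm:main}. Then Conjecture \ref{conj} holds for $X$. Moreover,
\[W(X)=\bigcup_\tau\pi\big(\SS(R(a\circ\tau)_*\C_{X'})\big),\]
where $\tau\colon X'\to X$ runs over the finite \'etale covers, and this set is a finite union of linear subspaces.
\end{corollary}

\begin{corollary}\label{cor:four}
Conjecture \ref{conj} holds for every smooth projective fourfold with no morphism onto an elliptic curve. It also holds for every fourfold such that $\dim a(X)\geq3$ and $a$ maps no divisor onto an elliptic curve.
\end{corollary}

\begin{remark}
(1) We do not settle the conjecture for all fourfolds. Those which remain map onto an elliptic curve.

(2) Condition (b) is empty for $n\leq 3$, so we recover the equivalence proved in \cite{HS21}. Our use of extremal contractions, and of the class $c_1c_2$ in \S\ref{sec:simple}, is modelled on that paper.

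(3) When $A_X$ is simple and $X$ fibres over the circle, Schreieder and Yang \cite{SY25} showed that $a$ is a $\Z$-homology fibre bundle; see also \cite[Corollary 1.5]{DHL24}. By \cite{CKSW26a} such a morphism need not be smooth. Church \cite{Chu25} classified the fourfolds which satisfy (1) and do not map onto an elliptic curve. By Corollary \ref{cor:four}, this is also the classification of those which satisfy (2). The linearity of $W(X)$ for good minimal models and for $n\leq3$ is proved in \cite{DHLW26}.
\end{remark}

\subsection{Minimal varieties}
The main work concerns varieties with nef canonical bundle. For threefolds, the vanishing of $\chi(X,\sO_X)$ and Miyaoka's inequality are very restrictive. In higher dimension we use two other arguments. The first is a positivity property of the Segre classes of the zero scheme of a 1-form. It gives the following.

\begin{theorem}\label{thm:euler}
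Let $X$ be a smooth projective variety of dimension $n\geq1$ with $K_X$ nef and big. If every fibre of its Albanese morphism has dimension at most one, then $(-1)^n\chi(X)>0$.
\end{theorem}

The second treats elliptic fibrations. Here a 1-form can vanish along a multiple fibre without changing the cohomology, which is the mechanism behind the known counterexamples. We use the structure of Hodge modules on Abelian varieties to produce local vector fields on $X$. Their flows show that condition (3) forces the local monodromy of the fibration to be trivial; see Proposition \ref{prop:elliptic}.

\subsection*{Convention}
Varieties are complex and irreducible, and \'etale covers are connected. A 1-form is a global holomorphic 1-form, and $Z(\omega)$ is its zero scheme. We identify the 1-forms on $X$ and on $A_X$. The topological Euler characteristic of a space $T$ is $\chi(T)$. Neighbourhoods are taken in the analytic topology.

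\section{Preliminaries}

In this section $f\colon X\to A$ is a morphism from a smooth projective $n$-fold to an Abelian variety, and $V\coloneqq H^0(A,\Omega^1_A)$.

\subsection{1-forms and singular support}
Put $P(f)\coloneqq\pi(\SS(Rf_*\C_X))\subseteq V$.

\begin{theorem}[{\cite[Theorems 1.2 and 3.5, Lemma 3.6]{DHL24}}]\label{thm:DHL}
The set $P(f)$ is a finite union of linear subspaces, and
\[\{\omega\in V\mid f^*\omega\in\sR(X)\}\subseteq P(f)\subseteq\{\omega\in V\mid f^*\omega\in\Ret(X)\}.\]
If a direct summand of $Rf_*\C_X$ has nonzero Euler characteristic, then $P(f)=V$.
\end{theorem}

Applying this to all finite \'etale covers $\tau$, we get
\begin{equation}\label{eq:ret}
f^*\omega\notin\Ret(X)\quad\Longleftrightarrow\quad\omega\notin P(f\circ\tau)\text{ for all }\tau.
\end{equation}

The next lemma is an integrated form of A'Campo's theorem. The theorem is used for related local questions in \cite{FK12}.

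\begin{lemma}\label{lem:acampo}
Let $\omega\in V\setminus P(f)$ and $y\in A$. Then every connected component $T$ of $Z(f^*\omega)\cap f^{-1}(y)$ has $\chi(T)=0$. In particular, if $f$ is finite, then $f^*\omega$ has no zeros.
\end{lemma}

\begin{proof}
Since $0\in\sR(X)$, we have $f^*\omega\neq0$. Let $\ell$ be a local primitive of $\omega$ with $\ell(y)=0$, and let $\varphi$ be the complex of vanishing cycles of $\ell\circ f$. As $(y,\omega)\notin\SS(Rf_*\C_X)$, the vanishing cycles of $Rf_*\C_X$ with respect to $\ell$ are zero at $y$ \cite[\S8.6]{KS94}. By proper base change $H^\bullet(f^{-1}(y),\varphi)=0$. Since $\varphi$ is supported on $Z(f^*\omega)$, this gives $H^\bullet(T,\varphi)=0$.

Decompose $\varphi=\bigoplus\varphi_\lambda$ into generalised eigenspaces of the monodromy. Then
\[0=\sum_\lambda\lambda\,\chi(T,\varphi_\lambda)=\int_T\Big(\sum_\lambda\lambda\,\chi(\varphi_{\lambda,x})\Big)\,d\chi(x).\]
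The integrand is the Lefschetz number of the monodromy on the reduced cohomology of the Milnor fibre at $x$. By A'Campo \cite{ACa73}, it equals $-1$ at every critical point.
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $f=f'\circ c$, where $c\colon X\to X'$ is a morphism with connected fibres onto a smooth projective variety. Suppose that $f^*\omega\notin\Ret(X)$.
\begin{enumerate}
\item We have $f'^*\omega\notin\Ret(X')$.
\item Suppose that $c$ is the blow-up of a smooth subvariety $S$ of codimension two, that $f'|_S$ is finite, and that $f'^*\omega$ has no zeros. Then $f^*\omega$ has no zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\C_{X'}$ is a direct summand of $Rc_*\C_X$, also after \'etale base change. So (1) follows from \eqref{eq:ret}. In (2), $\C_S[-2]$ is another direct summand, whence $\omega\notin P(f'|_S)$. By Lemma \ref{lem:acampo}, the pullback of $\omega$ to $S$ has no zeros. The exceptional divisor is smooth over $S$, so $f^*\omega$ has no zeros along it.
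\end{proof}

\subsection{Hodge modules on Abelian varieties}
By Saito \cite{Sai88}, $Rf_*\C_X[n]$ is the direct sum of its shifted perverse cohomology sheaves. The $i$-th of these underlies a polarisable Hodge module, whose filtered $D$-module we denote by $(\sM_i,F)$. For $r\geq0$ consider the complex
\[C_r\coloneqq[\,\cdots\to\Omega_X^{n-1}\otimes\Sym^{r-1}V^*\to K_X\otimes\Sym^rV^*\,],\]
with last term in degree $0$. Its differential is multiplication by $\sum_kf^*\omega_k\otimes v_k$, for dual bases $(\omega_k)$ of $V$ and $(v_k)$ of $V^*=\Lie(A)$. Up to a shift of the grading, there is an isomorphism of graded $\sO_A\otimes\Sym V^*$-modules \cite[Proposition 2.11]{PS13}
\begin{equation}\label{eq:laumon}
\gr^F\sM_i\simeq\bigoplus_{r\geq0}R^if_*C_r.
\end{equation}
We also need the structure theorem of Pareschi, Popa and Schnell, which extends the decomposition of Chen and Jiang \cite{CJ18}.

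\begin{theorem}[\cite{PPS17}]\label{thm:PPS}
Each $(\sM_i,F)$ is a finite direct sum of filtered $D$-modules of the form $p_j^*(\mathcal N_j,F)\otimes\C_{\rho_j}$. Here $p_j\colon A\to A/B_j$ is the quotient by an Abelian subvariety, $\rho_j$ is a character of finite order, and $(\mathcal N_j,F)$ underlies a complex Hodge module on $A/B_j$ with positive Euler characteristic.
\end{theorem}

Let $B_1,\dots,B_q$ be the Abelian subvarieties which occur for some $i$. If $P(f)\neq V$, then all of them are nonzero, by Theorem \ref{thm:DHL}. A \emph{lift} of $v\in\Lie(A)$ is a holomorphic vector field $\tilde v$ on an open subset of $X$ with $df(\tilde v)=v$.

\begin{lemma}\label{lem:lift}
Let $F$ be a connected component of a fibre of $f$. Suppose that $K_X$ is trivial on a neighbourhood of $F$. Then for some $j$, every $v\in\Lie(B_j)$ has a lift to a neighbourhood of $F$.
\end{lemma}

\begin{proof}
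Choose an analytic germ $s$ of $f_*K_X=R^0f_*C_0$ at $f(F)$ which generates $K_X$ along $F$. Write $s$ as the sum of its components in the summands of $\sM_0$. Near $F$, each component is $s$ times a holomorphic function, which is constant on $F$. So one component $s'$ generates $K_X$ along $F$. Let $B_j$ belong to the summand containing $s'$.

The filtration on this summand is stable under $v\in\Lie(B_j)$. Hence $v$ acts by zero on its associated graded module. By \eqref{eq:laumon}, $s'\otimes v$ maps to zero in the exact sequence
\[f_*\Omega^{n-1}_X\longrightarrow f_*K_X\otimes V^*\longrightarrow R^0f_*C_1.\]
Thus $s'\otimes v=\sum_k(f^*\omega_k\wedge\theta)\otimes v_k$ for an $(n-1)$-form $\theta$ near $F$. Write $\theta$ as the contraction of $s'$ with a vector field $\tilde v$. Then $f^*\omega_k\wedge\theta=\omega_k(df(\tilde v))\,s'$, so $df(\tilde v)=v$.
\end{proof}

\subsection{Extremal contractions and minimal models}
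We use the following two results.

\begin{theorem}[{\cite[Theorem 1.2]{Wis91}}]\label{thm:wis}
Let $c\colon X\to X'$ be the contraction of a $K_X$-negative extremal ray, with all fibres of dimension at most one. Then $X'$ is smooth, and $c$ is a conic bundle or the blow-up of a smooth subvariety of codimension two.
\end{theorem}

Every $K_X$-negative extremal ray is spanned by a rational curve, so $f$ factors through its contraction.

\begin{theorem}[\cite{Lai11}]\label{thm:lai}
If $K_X$ is nef and the general fibre of $X\to a(X)$ has dimension at most three, then $K_X$ is semiample.
\end{theorem}

In the rest of this section $K_X$ is semiample, and $h\colon X\to Y$ is the Iitaka fibration. Thus $Y$ is normal, the fibres $F_y\coloneqq h^{-1}(y)$ are connected, and $K_X^{\otimes m}\simeq h^*L$ with $m\geq1$ and $L$ ample. Let $Y^\circ$ be the set of smooth points of $Y$ over which $h$ is smooth.

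\begin{lemma}\label{lem:H1}
For $y\in Y$ and $y'\in Y^\circ$ close to $y$, the specialisation map $H^1(F_y,\R)\to H^1(F_{y'},\R)$ is injective. In particular, if $f$ contracts the general fibre of $h$, then $f$ factors through $h$.
\end{lemma}

\begin{proof}
Extend $\alpha\in H^1(F_y,\R)$ to $h^{-1}(U)$, for a small connected neighbourhood $U$ of $y$. Suppose that $\alpha$ vanishes on $F_{y'}$. Since $Y$ is normal, $U\cap Y^\circ$ is connected, so $\alpha$ vanishes on all fibres over it. The sheaf
\[R^1h_*\sO_X\simeq R^1h_*\big(K_X\otimes K_X^{\otimes(m-1)}\big)\otimes L^{-1}\]
is torsion free, by Koll\'ar's theorem for semiample twists of $K_X$ \cite[Corollary 10.15]{Kol95}. After shrinking $U$, the class $\alpha$ therefore maps to zero in $H^1(h^{-1}(U),\sO)$.

Consequently $\alpha$ is represented by a \v Cech cocycle $(\phi_k-\phi_l)$, where the $\phi_k$ are local holomorphic functions whose imaginary parts glue to a pluriharmonic function. That function is constant on $F_y$ by the maximum principle. So the $\phi_k$ are locally constant on $F_y$, and $\alpha=0$.

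If $f$ contracts the general fibre, then $f^*H^1(A,\R)$ vanishes on every fibre. So does the pullback of an ample class of $A$, and $f$ contracts every fibre.
\end{proof}

The following lemma is known to experts; compare \cite{Han87} and the discussion in the introduction of \cite{DHLW26}. We include a proof.

\begin{lemma}\label{lem:split}
Suppose that the Albanese morphism does not contract the general fibre of $h$. Then $G\coloneqq\Aut^0(X)$ is a nonzero Abelian variety, the induced homomorphism $G\to A_X$ has finite kernel, and $X$ has a finite \'etale cover of the form $G\times X''$.
\end{lemma}

\begin{proof}
The generic fibre $X_\eta$ of $h$ is smooth over $k=\C(Y)$, with torsion canonical bundle. Hence $\Aut^0(X_\eta)$ is an Abelian variety, isogenous to the Albanese variety of $X_\eta$ \cite{Bea83}. By assumption the latter has nonzero image in $(A_X)_k$. This image is $B_k$ for an Abelian subvariety $B\subseteq A_X$. By Poincar\'e reducibility there is a homomorphism $B_k\to\Aut^0(X_\eta)$ with finite kernel. It gives a homomorphism $B(\C)\to\Bir(X)$ with finite kernel.

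Since $K_X$ is nef, birational self-maps of $X$ are isomorphisms in codimension one. So $\Bir(X)$ acts on the N\'eron--Severi lattice. The divisible group $B(\C)$ acts trivially, because $\mathrm{GL}_r(\Z)$ is residually finite. Its elements thus preserve an ample class and are automorphisms. Hence $\Aut(X)$ is uncountable and $\dim G>0$.

As $X$ is not uniruled, $G$ is an Abelian variety, and $G\to A_X$ has finite kernel \cite{Mat63}. Choose a quotient $A_X\to A'$ such that $G\to A'$ is an isogeny. Then $X\to A'$ is $G$-equivariant, so $X\times_{A'}G$ is the product of $G$ with a fibre. Take a connected component.
\end{proof}

\section{Albanese fibres of dimension at most one}

\subsection{Varieties of general type}
We compute the top Chern class from the zeros of a 1-form, which need not be isolated.

\begin{proof}[Proof of Theorem \ref{thm:euler}]
Choose a 1-form $\omega$ whose restriction to every nonzero Abelian subvariety of $A_X$ is nonzero. This is possible because there are only countably many of them. If $\omega$ vanishes along a curve $C$, then it restricts to zero on the Abelian subvariety generated by $a(C)-a(C)$. So $a(Z(\omega))$ is finite and $\dim Z(\omega)\leq1$. By Popa and Schnell \cite{PS14}, every 1-form on a variety of general type has a zero. Thus $Z(\omega)\neq\emptyset$.

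For a connected component $Z$ of the scheme $Z(\omega)$, write $s_0(Z)$ for the degree of the zero-dimensional part of the Segre class $s(Z,X)$, and $s_1(Z)$ for its one-dimensional part. The latter is a sum of the curves in $Z$ with positive coefficients. By \cite[Proposition 6.1, \S14.1]{Ful98},
\[(-1)^n\chi(X)=c_n(\Omega^1_X)=\sum_Z\big(s_0(Z)+K_X\cdot s_1(Z)\big).\]
We show in two steps that each summand is positive.

\medskip
\textbf{Step 1:} We have $s_0(Z)\geq0$.

Let $\sI$ be the ideal of $Z$, and let $E$ be the exceptional Cartier divisor of its blow-up. Then $s_0(Z)=-(-E)^n$. For $k\gg0$ the derived direct image of $\sO(-kE)$ is $\sI^k$. Hence
\[\chi(X,K_X\otimes\sO_X/\sI^k)=s_0(Z)\,k^n/n!+O(k^{n-1}).\]
Let $\mathfrak m$ be the ideal of the point $a(Z)$, and choose $e$ with $\mathfrak m^e\sO_X\subseteq\sI$. Since $R^2a_*$ vanishes on coherent sheaves, $H^1(X,K_X\otimes\sO_X/\sI^k)$ is a quotient of $R^1a_*K_X/\mathfrak m^{ek}R^1a_*K_X$. The sheaf $R^1a_*K_X$ is supported on the locus of one-dimensional fibres, which has dimension at most $n-1$. So this quotient has dimension $O(k^{n-1})$, and
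\begin{equation}\label{eq:h0}
h^0(X,K_X\otimes\sO_X/\sI^k)=s_0(Z)\,k^n/n!+O(k^{n-1}).
\end{equation}
This proves Step 1.

\medskip
\textbf{Step 2:} If $K_X\cdot s_1(Z)=0$, then $s_0(Z)>0$.

Let $h\colon X\to Y$ be the birational morphism to the canonical model. It maps $Z$ to a point $y$. By the base point free theorem, $K_X$ is the pullback of a line bundle on $Y$, so it is trivial near $Z$. Choose $x\in Z$ and algebraic local coordinates $x_1,\dots,x_n$ at $x$. As $h$ is birational, there is a nonzero $\psi\in\sO_{Y,y}$ with $\psi x_i\in\sO_{Y,y}$ for all $i$.

The functions $\psi^{|\alpha|}x^\alpha$, for multi-indices $\alpha$, are regular near $Z$. Their initial forms at $x$ are linearly independent and have degree $d|\alpha|$, where $d=1+\operatorname{ord}_x\psi$. Those with $d|\alpha|<k$ are therefore independent in $\sO_{X,x}/\mathfrak m_x^k$, and hence in $H^0(X,\sO_X/\sI^k)$. By \eqref{eq:h0}, $s_0(Z)\geq d^{-n}>0$.

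\medskip
Since $K_X$ is nef, the two steps prove the theorem.
\end{proof}

\subsection{Elliptic fibrations}
The goal of this subsection is the following.

\begin{proposition}\label{prop:elliptic}
Let $X$ be a smooth projective variety with $K_X$ semiample. Suppose that the general fibre of the Iitaka fibration $h\colon X\to Y$ is an elliptic curve, and that $a=\nu\circ h$ with $\nu$ finite. If $P(a)\neq H^0(X,\Omega_X^1)$, then $X$ has a finite \'etale cover whose Albanese morphism does not contract the general fibre of its Iitaka fibration.
\end{proposition}

We keep these hypotheses, and the notation $F_y$, $Y^\circ$, $m$, $L$ from above. Let $N\subseteq Y$ be the set of points $y$ such that $K_X$ is trivial on no neighbourhood of $F_y$. Since $K_X^{\otimes m}\simeq h^*L$, a section of $K_X$ near $F_y$ vanishes either everywhere or nowhere on $F_y$. So $N$ is the image of the relative base locus of $K_X$, and it is Zariski closed.

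The preimage of a suitable small neighbourhood of $y$ retracts onto $F_y$. On this preimage $K_X$ is $m$-torsion, so it comes from a character
\[\kappa_y\colon H_1(F_y,\Z)\to\mu_m.\]
If $y\in N$, this character is nontrivial. The first homology of a projective curve is torsion free, so
\begin{equation}\label{eq:b1}
H^1(F_y,\R)\neq0\qquad\text{for }y\in N.
\end{equation}

Let $B_1,\dots,B_q$ be the nonzero Abelian subvarieties given by Theorem \ref{thm:PPS} for $f=a$. Let $U_j\subseteq Y$ be the open set of points $y$ such that all of $\Lie(B_j)$ lifts to a neighbourhood of $F_y$. Lemma \ref{lem:lift} says that
\begin{equation}\label{eq:cover}
Y\setminus N\subseteq U_1\cup\dots\cup U_q.
\end{equation}
A lift $\tilde v$ of $v\in\Lie(B_j)$ induces a derivation $v_Y$ of $\sO_Y=h_*\sO_X$. Since $\nu$ is generically unramified, $v_Y$ does not depend on the lift. It is thus defined on all of $U_j$, and the $v_Y$ commute with each other. The flow of $\tilde v$ consists of local automorphisms of the fibration $h$ which cover the flow of $v_Y$ and translations of $A_X$.

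Call a subset of $Y$ \emph{invariant} if it is preserved by the local flows of all the $v_Y$, for all $j$. Each $U_i$ is invariant, because these local automorphisms carry lifts to lifts.

\begin{lemma}\label{lem:invariant}
Every nonempty closed invariant subset $T\subseteq Y$ meets $N$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{eq:cover} there is a smallest $j$ with $T\subseteq U_1\cup\dots\cup U_j$. The set
\[T'\coloneqq T\setminus(U_1\cup\dots\cup U_{j-1})\]
is nonempty, compact, invariant and contained in $U_j$. So the flows of the $v_Y$, for $v\in\Lie(B_j)$, exist on $T'$ for all times. They define an action of $\Lie(B_j)$ on $T'$ which covers translation. Since $\nu$ is finite, the stabiliser of a point is a subgroup of finite index in the lattice of $B_j$. The orbit map is therefore a finite morphism $\iota\colon B'\to Y$ from an Abelian variety $B'$ isogenous to $B_j$.

For a local section $s$ of $L\simeq h_*K_X^{\otimes m}$ over $U_j$, let $\nabla_vs$ be its Lie derivative along a lift $\tilde v$. Two lifts differ by a vector field which is tangent to the general fibres of $h$. Its flow acts by translation on these elliptic curves, and so preserves $s$. Hence $\nabla_v$ is independent of the lift. It satisfies the Leibniz rule with respect to $v_Y$, and the $v_Y$ correspond under $\iota$ to the invariant vector fields of $B'$. So $\nabla$ induces a holomorphic connection on $\iota^*L$. This forces $c_1(\iota^*L)=0$, whereas $\iota^*L$ is ample and $B'\neq0$.
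\end{proof}

We apply this to the level sets of the $j$-invariant of the fibres. Let $\Gamma\subseteq Y\times\bbP^1$ be the closure of its graph over $Y^\circ$.

\begin{lemma}\label{lem:j}
The image of $\Gamma\cap(N\times\bbP^1)$ in $\bbP^1$ is finite.
\end{lemma}

\begin{proof}
Let $(y,c)\in\Gamma$ with $y\in N$ and $c\neq\infty$. Choose a disc in $\Gamma$ centred at $(y,c)$ whose other points lie over $Y^\circ$. After a finite base change, the induced family over the punctured disc extends to a smooth family. Its central fibre is the elliptic curve $E_c$ with invariant $c$. Blowing up points resolves the meromorphic map from this family to $X$ and does not change $H^1$. We obtain a morphism $E_c\to F_y$, and Lemma \ref{lem:H1} shows that
\[H^1(F_y,\R)\to H^1(E_c,\R)\]
is injective.

By \eqref{eq:b1}, the morphism is nonconstant. It factors through the normalisation $\widetilde F_y$ of a component of $F_y$, and $\widetilde F_y$ is an elliptic curve isogenous to $E_c$. The map $H^1(F_y,\Z)\to H^1(\widetilde F_y,\Z)$ is always surjective, and here it is also injective. Hence $\widetilde F_y$ comes from the only irrational component of $F_y$, and $\kappa_y$ remains nontrivial on it. Thus $K_X$ pulls back to a nontrivial line bundle on $\widetilde F_y$.

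Now suppose that an irreducible curve in $\Gamma\cap(N\times\bbP^1)$ dominates $\bbP^1$. Along it the curves $\widetilde F_y$ run through uncountably many isogeny classes. So its image in $Y$ is a curve, and infinitely many pairwise non-isogenous $\widetilde F_y$ map into one irreducible surface in $X$ over that curve. Resolution and Stein factorisation give a smooth elliptic surface $S\to C$ with nonconstant $j$-invariant, together with a morphism $S\to X$. The pullback of $K_X$ is nontrivial on infinitely many smooth fibres.

After a finite base change and a further resolution, the pullback of $L$ to $C$ is $M^{\otimes m}$ for a line bundle $M$. The pullback of $K_X$, twisted by $M^{-1}$, is then a torsion line bundle on $S$ which is nontrivial on a smooth fibre. This is impossible. Indeed, the relatively minimal model of $S$ has positive Euler characteristic, so the fundamental group of a smooth fibre maps trivially to $\pi_1(S)$ \cite[Chapter II, Theorem 2.3]{FM94}.
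\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:elliptic}]
Suppose that the $j$-invariant is nonconstant. Then for each $c\in\bbP^1$ the set $\{y\mid(y,c)\in\Gamma\}$ is nonempty, closed and invariant. For general $c$ it misses $N$ by Lemma \ref{lem:j}, contradicting Lemma \ref{lem:invariant}.

So the $j$-invariant is constant, and the local system $R^1h_*\R|_{Y^\circ}$ has finite monodromy in $\mathrm{SL}_2(\Z)$. Let $T$ be the set of points of $Y$ at which its local monodromy group is nontrivial. This set is closed and invariant. A nontrivial element of finite order in $\mathrm{SL}_2(\Z)$ fixes no nonzero vector. By Lemma \ref{lem:H1}, $H^1(F_y,\R)=0$ for $y\in T$. So $T$ misses $N$ by \eqref{eq:b1}, and $T=\emptyset$ by Lemma \ref{lem:invariant}.

Since $Y$ is normal, the local system therefore extends to $Y$. It becomes trivial on a finite \'etale cover $Y'\to Y$. Put $X'=X\times_YY'$. By the global invariant cycle theorem, $H^1(X',\R)$ surjects onto the first cohomology of a general fibre of the Iitaka fibration $X'\to Y'$. Hence the Albanese morphism of $X'$ does not contract this fibre.
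\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (a)}
We must show that a 1-form $\omega\notin\Ret(X)$ has no zeros. We use induction on the dimension, and then on the Picard number. In dimension zero there is no such $\omega$.

\medskip
\textsl{Case I: $K_X$ is not nef.} Let $c\colon X\to X'$ be an extremal contraction, and write $a=a'\circ c$. The fibres of $c$ and $a'$ have dimension at most one, so Theorem \ref{thm:wis} applies.

If $c$ is a conic bundle, then $a'$ is finite and the connected components of the fibres of $a$ are conics. Every nonempty Zariski closed subset of a conic has positive Euler characteristic. By \eqref{eq:ret} and Lemma \ref{lem:acampo}, $\omega$ has no zeros.

If $c$ is the blow-up of $S$, then $a'|_S$ is finite, since otherwise $a$ would contract a surface. By Lemma \ref{lem:blowup}~(1) and induction, $\omega$ has no zeros on $X'$. By Lemma \ref{lem:blowup}~(2), it has none on $X$.

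\medskip
\textsl{Case II: $K_X$ is nef.} By Theorem \ref{thm:lai}, $K_X$ is semiample. Let $h\colon X\to Y$ be the Iitaka fibration. We claim that Lemma \ref{lem:split} applies to some finite \'etale cover of $X$.

We may assume that $a$ contracts the general fibre of $h$. Then $a=\nu\circ h$ by Lemma \ref{lem:H1}. Since $(H^\bullet(X,\C),\wedge\omega)$ is exact, $\chi(X)=0$, and Theorem \ref{thm:euler} shows that $h$ is not birational. So every fibre of $h$ is a curve, the general one is elliptic, and $\nu$ is finite. As $\omega\notin P(a)$, the claim follows from Proposition \ref{prop:elliptic}.

Thus $X$ has a finite \'etale cover $G\times X''$ with $G$ a nonzero Abelian variety. Write the pullback of $\omega$ as $\omega_G+\omega''$. If $\omega_G\neq0$, it has no zeros. If $\omega_G=0$, then $\omega''\notin\Ret(X'')$ by the K\"unneth formula. The variety $X''$ maps finitely to $X$, so it satisfies (a). By induction on the dimension, $\omega''$ has no zeros.\qed

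\section{Albanese varieties without small factors}\label{sec:simple}

\subsection{Families of surfaces over simple Abelian varieties}

\begin{proposition}\label{prop:simple}
Let $f\colon X\to A$ be a surjective morphism from a smooth projective $n$-fold to a simple Abelian variety of dimension $n-2\geq1$. If $f^*\omega\notin\Ret(X)$ for some 1-form $\omega$ on $A$, then $f$ is smooth.
\end{proposition}

\begin{proof}
We argue by induction on the Picard number of $X$, in three steps.

\medskip
\textbf{Step 1:} Reductions.

For every finite \'etale cover $\tau$, the Abelian subvarieties $B_j$ attached to $f\circ\tau$ are nonzero, hence equal to $A$. By Theorem \ref{thm:PPS}, the sheaves $R^i(f\circ\tau)_*\C$ are local systems with finite monodromy. Thus $P(f\circ\tau)=\{0\}$, and $f^*\omega\notin\Ret(X)$ for \emph{every} $\omega\neq0$. We have to show that none of these forms has a zero. By \eqref{eq:laumon}, each $R^if_*K_X$ is a direct sum of numerically trivial line bundles.

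Since $f_*\C_X$ is a local system, the finite part of the Stein factorisation of $f$ is \'etale. We may thus assume that the fibres $X_y$ are connected. The sheaf $R^if_*\C_X$ vanishes for $i>4$ and has rank one for $i=4$. So every $X_y$ is supported on an irreducible surface, and $f$ is flat.

Suppose that $R^1f_*\C_X\neq0$. After base change by an isogeny it is constant. By the decomposition theorem, $H^1(X,\C)$ then surjects onto $H^1(X_y,\C)\neq0$ for every $y$. So the Albanese morphism contracts no $X_y$. Its fibres have dimension at most one, and we conclude by Theorem \ref{thm:main}~(a).

From now on $R^1f_*\C_X=0$. Then $A_X\to A$ is an isogeny, and all fibres have the same Euler characteristic $e=2+b_2(X_y)>0$. Let $\omega\neq0$. Since $A$ is simple, $\omega$ has nonzero restriction to every curve in $A$, so $Z(f^*\omega)$ lies in finitely many fibres. By Lemma \ref{lem:acampo}, its connected components have Euler characteristic zero. They are neither points nor whole fibres, so they are curves.

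\medskip
\textbf{Step 2:} The case where $K_X$ is nef.

By Theorem \ref{thm:lai} there is an Iitaka fibration $h\colon X\to Y$. Suppose that $f$ does not contract its general fibre. By Lemma \ref{lem:split}, $\Aut^0(X)$ has nonzero image in $A$. It thus acts transitively on $A$, and $f$ is smooth.

Otherwise $f$ factors through $h$ by Lemma \ref{lem:H1}. Let $H$ be the pullback of an ample divisor $H_A$ on $A$. Then $K_X-\varepsilon H$ is nef for small $\varepsilon>0$. By Miyaoka \cite{Miy87}, the class $c_2$ of a smooth projective variety with nef canonical bundle is nonnegative on products of nef divisors. Hence
\[c_2(X)\cdot K_X\cdot H^{n-3}\geq\varepsilon\,c_2(X)\cdot H^{n-2}=\varepsilon\,e\,(H_A^{n-2})>0.\]
On the other hand, Step 1 shows that
\[\chi(X,K_X+kH)=\sum_i(-1)^i\chi\big(A,R^if_*K_X\otimes\sO_A(kH_A)\big)\]
is a constant multiple of $k^{n-2}$. By Serre duality and Riemann--Roch, its coefficient of $k^{n-3}$ is $\pm c_1(X)c_2(X)H^{n-3}/(24\,(n-3)!)$. This is a contradiction.

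\medskip
\textbf{Step 3:} The case where $K_X$ is not nef.

Let $c\colon X\to X'$ be an extremal contraction, and write $f=f'\circ c$. By Theorem \ref{thm:wis} there are three possibilities.

\medskip
\textsl{Case I: $c$ has a two-dimensional fibre.} This fibre is some $X_y$. The fibres of $f$ are numerically equivalent, so $c$ contracts all of them, and $-K_X$ is $f$-ample. Suppose that $Z$ is a connected component of $Z(f^*\omega)_{\mathrm{red}}$ for some $\omega\neq0$. Since $\chi(Z)=0$, we have $b_1(Z)>0$ and hence $h^1(Z,\sO_Z)\geq1$. So
\[\chi(Z,K_X|_Z)=K_X\cdot Z+1-h^1(Z,\sO_Z)<0.\]
It follows that $H^1(X,K_X|_{Z(f^*\omega)})\neq0$.

Consider the Koszul complex $(\Omega^\bullet_X,\wedge f^*\omega)$. Its cohomology sheaves are supported on curves, and the one in degree $n$ is $K_X|_{Z(f^*\omega)}$. So its hypercohomology in degree $n+1$ is nonzero. But $f^*\omega\notin\sR(X)$, so by the Hodge decomposition the spectral sequence with $E_1^{p,q}=H^q(X,\Omega^p_X)$ has $E_2=0$. This is a contradiction.

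\medskip
\textsl{Case II: $c$ is the blow-up of $S$.} The sheaves $R^i(f'|_S)_*\C_S$ are direct summands of local systems, hence local systems. Since $\dim S=\dim A$, the morphism $f'|_S$ is finite. By Lemma \ref{lem:blowup}~(1) and induction, $f'$ is smooth. By Lemma \ref{lem:blowup}~(2), so is $f$.

\medskip
\textsl{Case III: $c$ is a conic bundle.} The fibres $X'_y$ of $f'$ are curves. By Lemma \ref{lem:blowup}~(1) and Theorem \ref{thm:main}~(a), $f'$ is smooth. Since $R^1f_*\C_X=0$, we have $X'_y\simeq\bbP^1$. For $\omega\neq0$, the zeros of $f^*\omega$ are singular points of conics.

We claim that $f$ is smooth along $X_y$ if the general conic over $X'_y$ is reduced. Let $T=Z(f^*\omega)\cap X_y$. Each nonempty fibre of $T\to X'_y$ is a finite set or a line, and all but finitely many fibres have at most one point. If $T\neq\emptyset$, then $\chi(T)>0$, whether or not $T\to X'_y$ is surjective. This contradicts Step 1 and proves the claim.

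It remains to exclude that all conics over some $X'_y$ are double lines. In that case $e=4$. A general fibre of $f$ is then a conic bundle over $\bbP^1$ with no singular conic. So the discriminant of $c$ is a nonempty divisor which does not dominate $A$, and it is a union of fibres of $f'$. As $X$ is smooth, the conic over a general point of the discriminant is reduced. By the claim, $X_z$ is smooth for a general fibre $X'_z$ in the discriminant. But all fibres of $X_z\to X'_z$ are singular, contrary to generic smoothness.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (b) and of the corollaries}
Suppose that $\Ret(X)\neq H^0(X,\Omega^1_X)$. Then the Abelian subvarieties $B_j$ attached to $a$ are nonzero. By Theorem \ref{thm:PPS}, the set of points where $R^ia_*\C_X$ has nonzero stalk is a union of translates of the $B_j$. Taking $i=0$, and then all $i\geq4$, we find that
\begin{equation}\label{eq:cosets}
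a(X)\ \text{ and }\ J\coloneqq\{y\in A_X\mid\dim a^{-1}(y)\geq2\}\ \text{ are unions of translates of the }B_j.
\end{equation}
Moreover, if $\dim a(X)\geq n-1$, then $a^{-1}(J)\neq X$, and so $J$ is empty or $\dim J\leq n-3$.

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
Let $\omega\notin\Ret(X)$. By hypothesis $\dim B_j\geq n-2$ for all $j$, so $\dim a(X)\geq n-2$ by \eqref{eq:cosets}. If $\dim a(X)\geq n-1$, then $J=\emptyset$ and part (a) applies. Otherwise $a(X)$ is a translate of some $B_j$. Then $a$ is surjective and $A_X=B_j$ is simple of dimension $n-2$. By Proposition \ref{prop:simple}, $a$ is smooth. As $\omega\neq0$, it has no zeros.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Theorem \ref{thm:main} gives $(3)\Rightarrow(1)$ in Conjecture \ref{conj}. Together with \eqref{eq:ret} it gives the formula for $W(X)$. By Theorem \ref{thm:DHL}, the closed algebraic set $W(X)$ is then a countable union of linear subspaces. Each of its finitely many irreducible components must be one of them.
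\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
If $X$ has no morphism onto an elliptic curve, then $A_X$ contains no elliptic curve, and (b) holds. For the second statement, assume condition (3). Then $\dim J\leq1$, and $J$ is a union of elliptic curves by \eqref{eq:cosets}. Each of them would be the image of a divisor. So $J=\emptyset$ and (a) holds.
\end{proof}

\end{document}
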